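\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\usepackage{thmtools,thm-restate}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\declaretheorem{theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}

\newcommand{\opt}{\mathsf{opt}}
\newcommand{\cut}{\mathsf{cut}}
\newcommand{\sweep}{\textsf{Sweep}}

\title{Constant-Factor Approximation of Directed Feedback Sets\\ for Minor-Free Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Directed Feedback Vertex Set problem asks for a minimum-weight set of vertices that meets every directed cycle. Under the Unique Games Conjecture, it has no constant-factor approximation in general digraphs. Constant factors are known for planar digraphs [Goemans and Williamson, Combinatorica'98] and for digraphs of bounded genus [Sun, APPROX'24].

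Our main result is a constant-factor approximation for every proper minor-closed class. For each fixed $h$, we give a deterministic polynomial-time $h^{O(1)}$-approximation for weighted Directed Feedback Vertex Set and weighted Feedback Arc Set on $K_h$-minor-free digraphs. This improves on the $O(\log n\log\log n)$ ratio inherited from general digraphs. The planar and bounded-genus algorithms are analyzed against the cycle LP, whose gap is unbounded in our setting. We instead run a greedy pass over a tree decomposition many times, and learn from its costs which connections to preserve across each separator.

The proof relies on a second result. In a digraph drawn on a fixed surface with boundedly many vortices of bounded width, the cycles that use an arc of a vortex can be hit optimally in polynomial time.
\end{abstract}

\section{Introduction}
Making a digraph acyclic at minimum cost is one of the oldest problems in combinatorial optimization. Its vertex and arc versions both appear in Karp's list of NP-complete problems~\cite{Kar72}, and they arise in deadlock resolution, circuit design and ranking.

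\begin{definition}[Directed feedback sets]
Let $G=(V,E)$ be a digraph. A \emph{feedback vertex set} (resp.\ \emph{feedback arc set}) is a set of vertices (resp.\ arcs) that meets every directed cycle of $G$. Given nonnegative weights, \emph{Directed Feedback Vertex Set} (DFVS) and \emph{Feedback Arc Set} (FAS) ask for such a set of minimum weight.
\end{definition}

In general digraphs, both problems have an $O(\log n\log\log n)$-approximation by the work of Seymour~\cite{Sey95} and of Even, Naor, Schieber, and Sudan~\cite{ENSS98}. Every constant factor is hard under the Unique Games Conjecture~\cite{GHMRC11,Sve13}, and a recent preprint reports the corresponding NP-hardness for DFVS~\cite{OAI26}. It is therefore natural to ask which restrictions on the underlying undirected graph allow a constant factor.

In planar digraphs, FAS is solvable exactly through the theorem of Lucchesi and Younger~\cite{LY78}. Goemans and Williamson~\cite{GW98} gave a constant-factor approximation for planar DFVS, and Berman and Yaroslavtsev~\cite{BY12} obtained the ratio $2.4$. The work closest to ours is that of Sun~\cite{Sun24}, who gave an $O(g)$-approximation for digraphs of genus $g$. For bounded treewidth, dynamic programming solves both problems exactly~\cite{BKNPSW18}.

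All of these classes exclude a fixed minor. Yet, to our knowledge, no constant factor was known for the weighted problems on minor-free digraphs, even when the excluded minor is $K_5$. The structure theorem of Robertson and Seymour~\cite{RS03} builds minor-free graphs from graphs on surfaces, and two of its operations cause trouble.
First, the graph is glued from pieces along small separators. A directed cycle may visit many pieces, and a constant loss in each piece can multiply along the decomposition tree. The linear program behind~\cite{GW98,BY12,Sun24} does not help, since gluing alone makes its integrality gap unbounded (Observation~\ref{obs:gap}).
Second, a piece may contain \emph{vortices}, in which paths cross without meeting. This breaks the uncrossing of cycles on which the planar algorithms rest.

We overcome both difficulties.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
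For every fixed $h$, weighted DFVS and weighted FAS have deterministic polynomial-time $h^{O(1)}$-approximation algorithms on $K_h$-minor-free digraphs.
\end{restatable}

Thus, assuming the Unique Games Conjecture and $\mathrm{P}\neq\mathrm{NP}$, a minor-closed class admits a constant-factor approximation if and only if it is not the class of all graphs. The exponent of our running time depends on $h$, and we do not optimize the ratio.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|l|}
\hline
\textbf{Graph Family} & \textbf{Problem} & \textbf{Ratio} & \textbf{Reference}\\ \hline
General digraphs & DFVS, FAS & $O(\log n\log\log n)$ & \cite{Sey95,ENSS98}\\ \hline
Bounded treewidth & DFVS, FAS & exact & see \cite{BKNPSW18}\\ \hline
Planar & FAS & exact & \cite{LY78}\\ \hline
Planar & DFVS & $2.4$ & \cite{GW98,BY12}\\ \hline
Genus $g$ & DFVS, FAS & $O(g)$ & \cite{Sun24}\\ \hline
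$K_h$-minor-free & DFVS, FAS & $h^{O(1)}$ & Theorem~\ref{thm:main}\\ \hline
\end{tabular}
\caption{Earlier and new polynomial-time algorithms for weighted directed feedback sets.}
\end{table}

Our main technical tool handles gluing in a black-box manner. Given a tree decomposition whose separators have size at most $k$, it turns a $\beta$-approximation for the pieces into an $O(\beta k^4)$-approximation for the whole digraph, whatever the depth of the tree (Lemma~\ref{lem:glue}). The algorithm guesses, for each separator, which pairs of its vertices an optimal solution leaves connected, and it builds a solution greedily from these guesses. We prove that the cost incurred \emph{at the correctly guessed separators} is small, no matter how wrong the other guesses are. Multiplicative weights then finds guesses whose total cost is small.

\medskip
Our second contribution deals with vortices. Almost-embeddings, which describe the pieces in the structure theorem, are defined in Section~\ref{sec:prelim}.

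\begin{restatable}{theorem}{vortexthm}\label{thm:vortex}
Fix $k$. Given a vertex-weighted digraph together with a $k$-almost-embedding that has no apex vertices, one can compute in polynomial time a minimum-weight vertex set meeting every directed cycle that contains a vortex arc.
\end{restatable}

\section{Preliminaries}\label{sec:prelim}
\paragraph{Graph notations.}
A digraph $G=(V,E)$ has $n$ vertices and weights $w:V\to\mathbb Z_{\ge0}$. It has no loops or parallel arcs, but antiparallel arcs are allowed. Walks and cycles in a digraph are directed. We write $\opt$ for the minimum weight of a feedback vertex set. Minors, embeddings and tree decompositions refer to the underlying undirected graph.

\paragraph{Tree decompositions and torsos.}
A \emph{tree decomposition} of a graph is a tree $T$ with a vertex set $B_t$, called a \emph{bag}, for each node $t$. Every edge must lie in some bag, and the bags containing any given vertex must form a nonempty subtree. If $T$ is a path, it is a \emph{path decomposition}. The \emph{width} is the largest bag size minus one, and the \emph{treewidth} is the least possible width. The \emph{adhesion} is the largest value of $|B_s\cap B_t|$ over the edges $st$ of $T$. The \emph{torso} at $t$ is the graph induced on $B_t$, with $B_s\cap B_t$ made into a clique for every neighbor $s$ of $t$.

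\paragraph{Structure of minor-free graphs.}
A \emph{$k$-almost-embedding} of a graph consists of at most $k$ \emph{apex} vertices, and an expression of the rest of the graph as an edge-disjoint union $G_0\cup G_1\cup\dots\cup G_q$ with $q\le k$, such that:
\begin{enumerate}
\item $G_0$ is drawn without crossings on a closed surface of Euler genus at most $k$.
\item The \emph{vortices} $G_1,\dots,G_q$ are pairwise vertex-disjoint. There are disjoint closed discs $\Delta_1,\dots,\Delta_q$ such that $\Delta_i$ meets the drawing exactly in the vertices of $V(G_0)\cap V(G_i)$, which lie on its boundary.
\item If $\omega_1,\omega_2,\dots$ are these vertices in their order around $\Delta_i$, then $G_i$ has a path decomposition $U_1,U_2,\dots$ with one bag for each $\omega_j$, where $\omega_j\in U_j$ and $|U_j|\le k$.
\end{enumerate}
In a digraph, a \emph{vortex arc} is an arc whose underlying edge belongs to a vortex.

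We use two known results. The first is the structure theorem, with the polynomial bounds and the algorithm of Gorsky, Seweryn, and Wiederrecht.

\begin{lemma}[\cite{RS03,GSW25}]\label{lem:structure}
For every fixed $h$ there is $k=h^{O(1)}$ with the following property. Given a $K_h$-minor-free graph, one can compute in polynomial time a tree decomposition of adhesion at most $k$ and a $k$-almost-embedding of each torso.
\end{lemma}

\begin{lemma}[\cite{Sun24}]\label{lem:sun}
For every fixed $g\ge1$, weighted DFVS has a polynomial-time $O(g)$-approximation on digraphs drawn on a surface of Euler genus at most $g$.
\end{lemma}

Sun states this for orientable surfaces. For a nonorientable surface, run his algorithm on the lift of the digraph to the orientable double cover, and project the answer. The preimage of an optimal solution is feasible and has weight $2\opt$. The projected answer is feasible because a cycle traversed twice lifts to a closed walk.

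\section{Technical Overview}
\paragraph{Feedback sets on surfaces.}
The \emph{cycle LP} minimizes $\sum_v w(v)x_v$ over $x\ge 0$, subject to $\sum_{v\in C}x_v\ge1$ for every cycle $C$. The planar algorithms~\cite{GW98,BY12} are primal-dual algorithms for this program. Their analysis uses the fact that two crossing cycles can be replaced by two noncrossing ones. Sun~\cite{Sun24} applies the same method to the cycles that bound discs, and then rounds the LP to reduce the genus.

\subsection{Obstacles in minor-free digraphs}
\paragraph{LP-based approach.}
No algorithm analyzed against the cycle LP can prove Theorem~\ref{thm:main}.

\begin{observation}\label{obs:gap}
The cycle LP has unbounded integrality gap on weighted digraphs of treewidth at most $4$.
\end{observation}
\begin{proof}
Fix $r\ge2$. Let $H_0$ be a path $s\to x\to t$ with $w(x)=1$. To build $H_{j+1}$, take $r$ copies of $H_j$ with ends $s_i,t_i$, where $i\in\mathbb Z_r$. Add a new source $s$, a new sink $t$, and the arcs $s\to s_i$, $t_i\to t$ and $t_i\to s_{i+1}$ for all $i$. All vertices other than the copies of $x$ get a prohibitive weight. A cycle plus two vertices has treewidth at most $4$, and the copies are glued along edges of such a graph. Hence every $H_j$ has treewidth at most $4$.

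By induction, every $s$-$t$ path contains a unit-weight vertex, and every cycle contains at least $r$ of them. So the LP value of $H_j$ is at most $r^{j-1}$. Each unit-weight vertex is the only one on some $s$-$t$ path, so separating $s$ from $t$ costs $r^j$. A feedback vertex set of $H_{j+1}$ must separate $s_i$ from $t_i$ in some copy. This gives $\opt(H_{j+1})\ge r^j+(r-1)\opt(H_j)$, and thus $\opt(H_j)\ge r^j-(r-1)^j$. For $j=r$, the gap is at least $r/2$.
\end{proof}

\paragraph{Dynamic programming.}
One could instead store, for each separator, a table with the cost of every connectivity pattern below it. This works when the tables are exact, as they are for bounded treewidth. In our setting the entries are approximate. They become the weights of the instance at the parent, which is again solved approximately, so the guarantee deteriorates exponentially with the depth.

\subsection{Our solution: guess and repair}
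Root the tree decomposition, and let $A_t$ be the separator between a node $t$ and its parent. A \emph{guess} $R_t\subseteq A_t\times A_t$ lists the pairs that may stay connected through the part of the digraph below $A_t$. Given the guesses, we process the nodes from the leaves up. At $t$, we hit the cycles that have just appeared, and then we cut every pair outside $R_t$.

\paragraph{First step: bounding the cost at safe nodes.}
Fix an optimal solution. Call $t$ \emph{safe} if this solution leaves every pair of $R_t$ connected below $A_t$. At an unsafe node we may have kept a connection that the optimum destroys. We measure this by a \emph{debt} $\delta_t$, the largest price we might still have to pay to imitate one of the optimum's cuts there. The \emph{budget} $\lambda_t$ is the weight that the optimum spends at $t$, plus the debts of the children of $t$.

We show that $\delta_t\le\lambda_t$. It is essential that this inequality loses no factor, and the reason is that a debt is the price of a single minimum cut. Safe nodes have no debt, so the budgets of the safe nodes sum to at most $\opt$. We lose a factor $O(\beta k^2)$ when we spend a budget, but this loss is never passed on to the parent.

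\paragraph{Second step: learning the guesses.}
If a pass is expensive, then most of its cost was incurred at wrongly guessed nodes. We do not know which nodes these are. However, each node has only $2^{k^2}$ possible patterns, and we can penalize each pattern by the cost that it would have to account for if it were the true one. The true patterns receive a small total penalty in every pass. The regret bound for multiplicative weights~\cite{LW94,AHK12} then shows that some pass is cheap.

\paragraph{Third step: solving a single piece.}
Apex vertices are handled by minimum cuts, and cycles on the surface by Lemma~\ref{lem:sun}. For the remaining cycles, we describe a solution by vertex labels that never decrease along a surviving arc and that increase along surviving vortex arcs. We arrange for every region of constant label to touch a vortex. The boundaries between the regions then form a graph of bounded treewidth, and dynamic programming finds them.

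\section{Directed Feedback Sets for Minor-Free Digraphs}\label{sec:main}
\mainthm*

We prove Theorem~\ref{thm:main} here, using Theorem~\ref{thm:vortex}, which is proved in Section~\ref{sec:vortex}. The instances that we solve on a torso have the following form.

\begin{definition}[Augmentation]
An \emph{augmentation} of an undirected graph $H$ is a digraph obtained as follows. Start with $V(H)$ and any set of arcs whose underlying edges belong to $H$. Then, for some ordered pairs $(u,v)$ with $u=v$ or $uv\in E(H)$, add one new vertex $x_{uv}$ and the arcs $u\to x_{uv}\to v$.
\end{definition}

\begin{lemma}\label{lem:torso}
Fix $k$. Given a $k$-almost-embedding of $H$, weighted DFVS on any augmentation of $H$ has a polynomial-time $O(k)$-approximation.
\end{lemma}
\begin{proof}
We first extend the almost-embedding. If $uv$ is an edge of $G_0$, draw the path through $x_{uv}$ alongside it. If $uv$ is an edge of a vortex, put $x_{uv}$ into one bag containing $u$ and $v$. In every other case $x_{uv}$ has at most one non-apex neighbor. If it has such a neighbor in a vortex, put it into one bag containing that neighbor, and otherwise draw it on the surface. Each bag gains at most $3k^2$ vertices. We obtain a $4k^2$-almost-embedding with the same surface and the same apex vertices.

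For each apex vertex, a minimum cut computation finds a cheapest set meeting all cycles through it. These sets weigh at most $k\cdot\opt$ in total. Now delete the apex vertices. Lemma~\ref{lem:sun} hits the cycles drawn on the surface with weight $O(k)\cdot\opt$. Every other cycle contains a vortex arc, and Theorem~\ref{thm:vortex} hits these with weight at most $\opt$.
\end{proof}

The rest of the section proves the following lemma, which uses no topology.

\begin{lemma}\label{lem:glue}
Let $k,\beta\ge1$ be fixed integers. Suppose that $G$ is given with a tree decomposition of adhesion at most $k$, and that weighted DFVS has a polynomial-time $\beta$-approximation on the augmentations of its torsos. Then a feedback vertex set of $G$ of weight at most $8(\beta+2)k^4\cdot\opt$ can be computed in polynomial time.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For DFVS, Lemmas~\ref{lem:structure}, \ref{lem:torso} and~\ref{lem:glue} give the ratio $O(k^5)=h^{O(1)}$. For FAS, subdivide every arc by a vertex that carries its weight, and give the original vertices a prohibitive weight. We may assume $h\ge4$, and then the resulting digraph is still $K_h$-minor-free.
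\end{proof}

Root the tree $T$. Let $A_t$ be the intersection of $B_t$ with the bag of its parent, with $A_t=\emptyset$ at the root. Let $I_t=B_t\setminus A_t$, and let $V_t$ be the union of $I_s$ over $t$ and its descendants. The sets $I_t$ partition $V$. Every neighbor of $V_t$ outside $V_t$ lies in $A_t$, so no arc joins $V_c$ and $V_{c'}$ for distinct siblings $c,c'$.

A \emph{$t$-link} from $u\in A_t$ to $v\in A_t$ is a walk from $u$ to $v$ that has at least one internal vertex and has all its internal vertices in $V_t$. We allow $u=v$. A link \emph{avoids} a set $X$ if none of its internal vertices is in $X$. Define
\[
\rho_t(X)=\{(u,v)\in A_t^2 : \text{some $t$-link from $u$ to $v$ avoids $X$}\}.
\]
For the analysis, fix an optimal solution $X^*$ and let $\rho^*_t=\rho_t(X^*)$.

Our algorithm repeatedly calls a subroutine \sweep. We state its guarantee now, and give its description and analysis in Sections~\ref{sec:sweep} and~\ref{sec:analysis}.

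\begin{restatable}{lemma}{sweeplemma}\label{lem:sweep}
Given any guesses $R_t\subseteq A_t^2$, \sweep{} runs in polynomial time. It returns a feedback vertex set $X$, together with integers $a_t$ and $b_{t,p}$ in $[0,w(V)]$ for all nodes $t$ and all $p\in A_t^2\setminus R_t$, such that
\begin{align}
w(X)&\le\sum_t\Big(a_t+\sum_{p\in A_t^2\setminus R_t}b_{t,p}\Big),\tag{S1}\\
\sum_{t:\,R_t\subseteq\rho^*_t}\Big(a_t+\sum_{p\in A_t^2\setminus\rho^*_t}b_{t,p}\Big)&\le(\beta+1)k^2\cdot\opt.\tag{S2}
\end{align}
\end{restatable}

Let $\gamma=8(\beta+2)k^4$. We first bound the weights. Let $\theta\ge0$ be the least value for which the vertices of weight at most $\theta$ form a feedback vertex set. Then $\theta\le\opt\le n\theta$, and we are done if $\theta=0$. Otherwise, lower every weight above $2\gamma n\theta$ to that value. No solution of weight at most $\gamma n\theta$ contains such a vertex, so the optimum and the $\gamma$-approximate solutions are unchanged. Hence we may assume $w(V)\le2\gamma n^2\cdot\opt$. Set
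\[
M=(k^2+1)\,w(V)\qquad\text{and}\qquad N=4k^2\gamma n^2\,|V(T)|,
\]
so that $M\,|V(T)|/N\le\opt$.

Algorithm~\ref{alg:learn} keeps a positive number $y_t(\rho)$ for every node $t$ and every $\rho\subseteq A_t^2$. We write $\Pr_t$ and $\mathbb E_t$ for probability and expectation over a set $\rho$ drawn proportionally to $y_t$. These quantities are computed exactly, so the algorithm is deterministic. The numbers involved have polynomially many bits.

\begin{algorithm}[h]
\caption{\textsf{Guess-and-Repair}$(G,w,T)$}\label{alg:learn}
\begin{algorithmic}[1]
\State $y_t(\rho)\gets1$ for all $t$ and all $\rho\subseteq A_t^2$
\For{$N$ rounds}
  \ForAll{nodes $t$}
    \State $R_t\gets\emptyset$
    \While{some $p\in A_t^2\setminus R_t$ has $\Pr_t[p\notin\rho\mid R_t\subseteq\rho]<1/(2k^2)$}
      \State $R_t\gets R_t\cup\{p\}$
    \EndWhile
  \EndFor
  \State $(X,a,b)\gets\sweep(R)$
  \ForAll{$t$ and $\rho\subseteq A_t^2$}
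    \State $\ell_t(\rho)\gets a_t+\sum_{p\in A_t^2\setminus\rho}b_{t,p}$ if $R_t\subseteq\rho$, and $\ell_t(\rho)\gets0$ otherwise
    \State $y_t(\rho)\gets y_t(\rho)\cdot\big(1-\ell_t(\rho)/(2M)\big)$
  \EndFor
\EndFor
\State \Return the lightest set $X$ found
\end{algorithmic}
\end{algorithm}

\paragraph{Analysis of \textnormal{\textsf{Guess-and-Repair}}.}
We now derive Lemma~\ref{lem:glue} from Lemma~\ref{lem:sweep}. First, we compare the cost of a round with its expected penalty.

\begin{lemma}\label{lem:round}
In every round, $w(X)\le4k^2\sum_t\mathbb E_t[\ell_t(\rho)]$, where the expectations are taken before $y$ is updated.
\end{lemma}
\begin{proof}
The while loop adds at most $k^2$ pairs to $R_t$. Each addition multiplies $\Pr_t[R_t\subseteq\rho]$ by at least $1-1/(2k^2)$. So $\Pr_t[R_t\subseteq\rho]\ge1/2$ at the end. By the stopping rule, every $p\notin R_t$ satisfies $\Pr_t[R_t\subseteq\rho\text{ and }p\notin\rho]\ge1/(4k^2)$. Therefore
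\[
\mathbb E_t[\ell_t(\rho)]\ge\frac{a_t}{2}+\frac1{4k^2}\sum_{p\in A_t^2\setminus R_t}b_{t,p},
\]
and the lemma follows from (S1).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:glue}]
Fix $t$, and note that $0\le\ell_t\le M$. The sum $\sum_\rho y_t(\rho)$ starts at no more than $2^{k^2}$. Each round multiplies it by $1-\mathbb E_t[\ell_t]/(2M)\le\exp(-\mathbb E_t[\ell_t]/(2M))$. The single term $y_t(\rho^*_t)$ starts at $1$. Each round multiplies it by at least $\exp(-\ell_t(\rho^*_t)/M)$, because $1-x\ge e^{-2x}$ on $[0,\frac12]$. Comparing the term with the sum and taking logarithms gives
\[
\sum_{\text{rounds}}\mathbb E_t[\ell_t]\le2\sum_{\text{rounds}}\ell_t(\rho^*_t)+2Mk^2.
\]
Inequality (S2) says that $\sum_t\ell_t(\rho^*_t)\le(\beta+1)k^2\cdot\opt$ in every round. Sum the display over $t$ and divide by $N$. It follows that some round has
\[
\sum_t\mathbb E_t[\ell_t]\le2(\beta+1)k^2\cdot\opt+\frac{2Mk^2|V(T)|}{N}\le2(\beta+2)k^2\cdot\opt.
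\]
By Lemma~\ref{lem:round}, the set found in that round has weight at most $\gamma\cdot\opt$.
\end{proof}

\subsection{A single sweep}\label{sec:sweep}
For $S,S'\subseteq A_t$ and $Y\subseteq V_t$, define
\[
\cut_t(S,S'\mid Y)=\min\{w(Z) : Z\subseteq V_t,\ \rho_t(Y\cup Z)\cap(S\times S')=\emptyset\}.
\]
This is a minimum vertex cut in $G[V_t]-Y$ from the out-neighbors of $S$ to the in-neighbors of $S'$. Hence it can be computed in polynomial time, together with a minimizer $Z$. We omit the braces around singletons. When a node $t$ is fixed, the index $c$ ranges over its children.

\paragraph{Algorithm.}
\sweep{} computes a set $X_t\subseteq V_t$ for every node $t$; see Algorithm~\ref{alg:sweep}. Once the sets $X_c$ are known, it builds a digraph $D_t$ as follows. Start with the vertex set $B_t$ and the arcs of $G[I_t]$, so that the vertices of $A_t$ are isolated. For each $(u,v)\in I_t^2$ such that $u,v\in A_c$ for some child $c$, add a path $u\to x_{uv}\to v$ with
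\[
w(x_{uv})=\sum_{c:\,u,v\in A_c}\cut_c(u,v\mid X_c).
\]
Each $A_c$ is a clique of the torso at $t$, so $D_t$ is an augmentation of that torso.

\begin{algorithm}[h]
\caption{$\sweep(R)$}\label{alg:sweep}
\begin{algorithmic}[1]
\ForAll{nodes $t$, children before parents}
  \State $Y_t\gets\bigcup_cX_c$
  \State $F_t\gets$ a $\beta$-approximate feedback vertex set of $D_t$
  \State $Q_t\gets F_t\cap I_t$
  \ForAll{$x_{uv}\in F_t$ and children $c$ with $u,v\in A_c$}
    \State add a minimizer for $\cut_c(u,v\mid X_c)$ to $Q_t$
  \EndFor
  \State $a_t\gets w(Q_t)$ and $X_t\gets Y_t\cup Q_t$
  \ForAll{$p=(u,v)\in A_t^2\setminus R_t$}
    \State $b_{t,p}\gets\cut_t(u,v\mid Y_t)$, and add a minimizer to $X_t$
  \EndFor
\EndFor
\State \Return $(X_{\mathrm{root}},a,b)$
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}\label{sec:analysis}
\sweeplemma*

The running time, the range of the numbers and inequality (S1) are immediate from the algorithm. We prove feasibility first, and then (S2).

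\begin{lemma}\label{lem:feasible}
For every node $t$, the digraph $G[V_t]-X_t$ is acyclic and $\rho_t(X_t)\subseteq R_t$.
\end{lemma}
\begin{proof}
The last loop of the algorithm ensures $\rho_t(X_t)\subseteq R_t$. Suppose that $G[V_t]-X_t$ has a cycle. By induction it is not contained in any $V_c$, so it meets $I_t$. Cut it at its vertices in $I_t$. Each resulting piece is an arc of $G[I_t]$, or a $c$-link from some $u\in I_t$ to some $v\in I_t$ that avoids $X_c\cup Q_t$. In the latter case $x_{uv}\notin F_t$, by the construction of $Q_t$. Replacing each link by the path $u\to x_{uv}\to v$ gives a closed walk in $D_t-F_t$, a contradiction.
\end{proof}

Define the \emph{debt} and the \emph{budget} of a node $t$ by
\begin{align*}
\delta_t&=\max\{\cut_t(S,S'\mid X_t) : S,S'\subseteq A_t,\ (S\times S')\cap\rho^*_t=\emptyset\},\\
\lambda_t&=w(X^*\cap I_t)+\sum_c\delta_c.
\end{align*}
The next lemma is the heart of the proof. It shows that one cut at $t$ needs only one cut in each child.

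\begin{lemma}\label{lem:budget}
If $S,S'\subseteq A_t$ and $(S\times S')\cap\rho^*_t=\emptyset$, then $\cut_t(S,S'\mid Y_t)\le\lambda_t$.
\end{lemma}
\begin{proof}
Let $P$ be the set of vertices of $I_t$ that can be reached from $S$ by a walk whose internal vertices all lie in $V_t\setminus X^*$. Note that $P$ may contain vertices of $X^*$. Put $O=S\cup(P\setminus X^*)$, and for each child $c$ let
\[
S_c=A_c\cap O\qquad\text{and}\qquad S'_c=A_c\cap\big(S'\cup(I_t\setminus P)\big).
\]
We claim that $(S_c\times S'_c)\cap\rho^*_c=\emptyset$. Indeed, a $c$-link from $u\in O$ to $v$ that avoids $X^*$ extends backwards to a walk from $S$ to $v$. This walk has at least one internal vertex, and all its internal vertices lie in $V_t\setminus X^*$. If $v\in I_t$, then $v\in P$. If $v\in A_t$, then the walk is a $t$-link avoiding $X^*$, so $v\notin S'$. In both cases $v\notin S'_c$.

By the definition of $\delta_c$, there is $Z_c\subseteq V_c$ with $w(Z_c)\le\delta_c$ such that no $c$-link from $S_c$ to $S'_c$ avoids $X_c\cup Z_c$. Let $Z=(X^*\cap I_t)\cup\bigcup_cZ_c$. Then $w(Z)\le\lambda_t$.

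Suppose that some $t$-link from $S$ to $S'$ avoids $Y_t\cup Z$. Let $u_0,\dots,u_r$ be its successive vertices in $B_t$. Thus $u_0\in S$, $u_r\in S'$, and $u_1,\dots,u_{r-1}\in I_t\setminus X^*$. The step from $u_{i-1}$ to $u_i$ is an arc, or a $c$-link that avoids $X_c\cup Z_c$ for some child $c$.

We show by induction that $u_i\in O$ for all $i<r$. This holds for $i=0$. Let $0<i<r$ and assume $u_{i-1}\in O$. If the step to $u_i$ is an arc, then $u_i\in P$ by the definition of $P$. If it is a $c$-link, then $u_{i-1}\in S_c$, so $u_i\notin S'_c$, and again $u_i\in P$. Since $u_i\notin X^*$, we get $u_i\in O$.

Now consider the last step. It is not a $c$-link, since such a link would go from $S_c$ to $S'_c$. So it is an arc. A $t$-link has an internal vertex, which forces $r\ge2$ and $u_{r-1}\in P\setminus X^*$. Append the last arc to a walk witnessing $u_{r-1}\in P$. The result is a $t$-link from $S$ to $S'$ that avoids $X^*$, contrary to the hypothesis.
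\end{proof}

\begin{lemma}\label{lem:own}
For every node $t$, we have $a_t\le\beta k^2\lambda_t$.
\end{lemma}
\begin{proof}
Let $F$ consist of $X^*\cap I_t$ and of all vertices $x_{uv}$ of $D_t$ such that $(u,v)$ belongs to no $\rho^*_c$. If $x_{uv}\notin F$, then some $c$-link from $u$ to $v$ avoids $X^*$. Hence a cycle of $D_t-F$ would give a closed walk in $G-X^*$. So $F$ is a feedback vertex set of $D_t$.

If $(u,v)\in A_c^2\setminus\rho^*_c$, then $\cut_c(u,v\mid X_c)\le\delta_c$. Each child has at most $k^2$ such pairs. Thus $w(F)\le w(X^*\cap I_t)+k^2\sum_c\delta_c\le k^2\lambda_t$, and $a_t\le w(F_t)\le\beta\,w(F)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sweep}]
Lemma~\ref{lem:feasible}, applied at the root, shows that $X$ is a feedback vertex set.

Since $Y_t\subseteq X_t$, Lemma~\ref{lem:budget} gives $\delta_t\le\lambda_t$ for every node $t$. The debt of the root is zero, and every other debt appears in exactly one budget. Hence $\sum_t(\lambda_t-\delta_t)=\sum_tw(X^*\cap I_t)=\opt$. If $R_t\subseteq\rho^*_t$, then $\rho_t(X_t)\subseteq\rho^*_t$ by Lemma~\ref{lem:feasible}, and so $\delta_t=0$. Dropping the remaining terms, which are nonnegative, yields
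\[
\sum_{t:\,R_t\subseteq\rho^*_t}\lambda_t\le\opt.
\]
For such a node $t$, Lemma~\ref{lem:budget} gives $b_{t,p}\le\lambda_t$ for each of the at most $k^2$ pairs $p\in A_t^2\setminus\rho^*_t$. Together with Lemma~\ref{lem:own}, this proves (S2).
\end{proof}

\section{Hitting Cycles through Vortices}\label{sec:vortex}
This section proves the remaining ingredient.

\vortexthm*

Our dynamic program follows the Steiner tree algorithms of Dreyfus and Wagner~\cite{DW71} and of Erickson, Monma, and Veinott~\cite{EMV87}. Recognizing cuts on a surface by their homology is an idea of Chambers, Erickson, and Nayyeri~\cite{CEN09}. Bounding the treewidth of a dual solution is used for undirected cut problems in~\cite{CdV17,PvL22}. The treewidth bound below adapts the tree--cotree decomposition of~\cite{Epp03} and the usual treatment of vortices~\cite{Gro03}.

\subsection{Dynamic programming over sparse sums}
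A \emph{system} consists of a finite set of \emph{coordinates}, a set of \emph{items} with nonnegative weights, an integer \emph{target} vector $\tau$, and a list of \emph{moves}. Each move $\sigma$ has a nonzero integer vector $v_\sigma$ and a set $r_\sigma$ of \emph{required} items. A \emph{solution} assigns multiplicities $\mu_\sigma\in\mathbb Z_{\ge0}$ such that $\sum_\sigma\mu_\sigma v_\sigma=\tau$. A move is \emph{used} if $\mu_\sigma>0$.

The \emph{cost} of a solution is the weight of the union of the sets $r_\sigma$ over the used moves. Its \emph{size} is $\sum_\sigma\mu_\sigma\|v_\sigma\|_\infty$. The \emph{scope} of a move consists of its nonzero coordinates and its required items. The \emph{support graph} of a solution is the union of cliques on the scopes of the used moves.

\begin{lemma}\label{lem:sparse}
Fix $K$. Suppose that $\tau$ has at most $K$ nonzero entries, and that some solution $\mu$ has size at most $L$ and a support graph of treewidth less than $K$. Given only the system and $L$, one can find a solution that costs no more than $\mu$, in time polynomial in $L$ and the length of the system.
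\end{lemma}
\begin{proof}
A \emph{state} is a pair $(z,S)$. Here $z$ is an integer vector with at most $2K$ nonzero entries and $\|z\|_\infty\le L$, and $S$ is a set of at most $K$ items. There are polynomially many states. The state $(0,\emptyset)$ and all states of the form $(j\,v_\sigma,r_\sigma)$, for integers $j\ge1$, are derived with value $0$. From states $(z,S)$ and $(z',S')$ derived with values $\nu$ and $\nu'$, we may derive any state of the form $(z+z',S'')$ with value
\[
\nu+\nu'+w\big((S\cup S')\setminus S''\big).
\]
A conclusion never has a smaller value than its premises. So some cheapest derivation repeats no state along a branch, and polynomially many rounds of relaxation find it. By induction, a derivation of $(z,S)$ with value $\nu$ yields moves that sum to $z$ and whose required items outside $S$ weigh at most $\nu$. We output the solution given by a cheapest derivation of $(\tau,\emptyset)$.

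It remains to exhibit a derivation whose value is at most the cost of $\mu$. Take a rooted binary tree decomposition of the support graph, with bags of size at most $K$ and an empty root bag. We may assume that each used move has its own leaf, whose bag contains its scope. For a node $s$, let $z_s$ be the sum of $\mu_\sigma v_\sigma$ over the moves in the subtree of $s$. Let $S_s$ be the set of items in the bag of $s$ that these moves require.

A coordinate outside the bag of $s$ is touched either by none of these moves or by no other used move. The corresponding entry of $z_s$ is therefore zero or equal to that of $\tau$. Hence $(z_s,S_s)$ is a state. We derive it from the states of the children of $s$, using $(0,\emptyset)$ for a missing child. Only items required by $\mu$ are charged, and each is charged once, at the parent of the topmost bag containing it.
\end{proof}

\subsection{Encoding the problem as a system}
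Let $G=G_0\cup G_1\cup\dots\cup G_q$ be the input of Theorem~\ref{thm:vortex}. Call $X\subseteq V$ \emph{blocking} if it meets every cycle that contains a vortex arc.

\begin{observation}\label{obs:label}
A set $X$ is blocking if and only if there is a labeling $\varphi:V\to\mathbb Z$ with $\varphi(u)\le\varphi(v)$ for every arc $uv$ of $G-X$, where the inequality is strict for vortex arcs. In that case the labels can be taken from $\{0,\dots,n\}$.
\end{observation}
\begin{proof}
Such a labeling is constant on every cycle of $G-X$, so none of these cycles has a vortex arc. Conversely, if $X$ is blocking, number the strongly connected components of $G-X$ in topological order, and label $X$ with $0$.
\end{proof}

\paragraph{An auxiliary triangulation.}
Draw antiparallel arcs of $G_0$ side by side, and subdivide every arc of $G_0$ into two \emph{half-arcs}. Each half-arc has exactly one end in $V(G_0)$, called its \emph{owner}. Place a \emph{hub} $o_i$ inside each disc $\Delta_i$, and join it by \emph{spokes} to the vertices of $V(G_0)\cap V(G_i)$. The connected components of this drawing, each taken with its vortices, are independent instances. So we assume that the drawing is connected and that $q\ge1$.

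The signed rotation system of the drawing defines an embedding in which every face is a disc, on a surface of Euler genus $g\le k$. Add a vertex inside each face and join it to every corner of that face. Call the resulting multigraph $\Gamma$. Each face of $\Gamma$ is a triangle, each edge lies on two distinct faces, and $V(G_0)$ is an independent set. Orient the half-arcs along their arcs, the spokes away from the hubs, and the other edges arbitrarily. These orientations only fix signs; walks in $\Gamma$ may ignore them.

Call $z\in\mathbb Z^{E(\Gamma)}$ a \emph{tension} if there is $\varphi:V(\Gamma)\to\mathbb Z$ that vanishes on the hubs and satisfies $z(xy)=\varphi(y)-\varphi(x)$ for every edge oriented from $x$ to $y$. By Euler's formula, the rational cycle space of $\Gamma$ has dimension $n_F-1+g$, where $n_F$ is the number of faces. The face boundaries span a subspace of dimension at least $n_F-1$, since in a linear dependency one coefficient determines all the others. So at most $g$ further cycles complete them to a spanning set.

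The \emph{tests} are the face boundaries, these further cycles, and one path from $o_1$ to each other hub. Then $z$ is a tension if and only if its signed sum along every test is zero. For an edge $e$, let $\chi_e$ be the vector, indexed by the tests, that records the sign with which each test traverses $e$. The condition becomes $\sum_ez(e)\chi_e=0$.

\paragraph{The system.}
Concatenate the path decompositions of the vortices into one sequence $U_1,\dots,U_m$, and put $U_0=U_{m+1}=\emptyset$. Let $\omega_j\in U_j$ be the vertex of $G_0$ associated with $U_j$, and let $e_j$ be its spoke.

The items are the vertices of $G$. The coordinates are the tests and the \emph{tokens} $(j,\alpha)$, where $0\le j\le m$ and $\alpha:U_j\cap U_{j+1}\to\{0,\dots,n\}$. We write $\mathbf 1_{j,\alpha}$ for the unit vector of the token given by $j$ and the restriction of $\alpha$ to $U_j\cap U_{j+1}$. The target is $\mathbf 1_{m,\emptyset}-\mathbf 1_{0,\emptyset}$. There are two kinds of moves.
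\begin{itemize}
\item \emph{Edge moves.} Each edge $e$ of $\Gamma$ that is not a spoke has two moves, with vectors $\chi_e$ and $-\chi_e$. If $e$ is a half-arc, the move $-\chi_e$ requires its owner. All other edge moves require nothing.
\item \emph{Bag moves.} Let $1\le j\le m$, $\alpha:U_j\to\{0,\dots,n\}$ and $Z\subseteq U_j$. Suppose that $\alpha(u)<\alpha(v)$ for every vortex arc $uv$ with $u,v\in U_j\setminus Z$. Then there is a move $(j,\alpha,Z)$ that requires $Z$ and has the vector
\[
\alpha(\omega_j)\,\chi_{e_j}+\mathbf 1_{j,\alpha}-\mathbf 1_{j-1,\alpha}.
\]
\end{itemize}
For fixed $k$, this system has polynomial length.

\begin{lemma}\label{lem:sound}
The set $X$ of items required by any solution is blocking.
\end{lemma}
\begin{proof}
For each $j$, add up the token coordinates of index $j$. This shows that exactly one bag move of each index is used, with multiplicity one. The individual token coordinates then show that consecutive bag moves agree on $U_j\cap U_{j+1}$. The bags containing a vertex are consecutive, so these moves define a single labeling $\alpha$ of the vortices. It increases strictly along every vortex arc of $G-X$.

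Put $z(e_j)=\alpha(\omega_j)$. For every other edge $e$, let $z(e)$ be the multiplicity of the move $\chi_e$ minus that of the move $-\chi_e$. The test coordinates show that $z$ is a tension. Let $\varphi$ be the corresponding labeling of $\Gamma$. It vanishes on the hubs, so $\varphi(\omega_j)=\alpha(\omega_j)$ for all $j$. Thus $\varphi$ and $\alpha$ together label $V$. If $uv$ is an arc of $G_0-X$, then $z\ge0$ on both of its half-arcs, so $\varphi(u)\le\varphi(v)$. Observation~\ref{obs:label} completes the proof.
\end{proof}

\subsection{An optimal solution of bounded treewidth}
\begin{lemma}\label{lem:complete}
For every blocking set $X$, the system has a solution of cost at most $w(X)$ and size at most $n\,|E(\Gamma)|$ whose support graph has treewidth $O(k^3)$.
\end{lemma}
\begin{proof}
Take $\varphi:V\to\{0,\dots,n\}$ from Observation~\ref{obs:label}, and extend it to $\Gamma$ as follows. The vertex subdividing an arc $uv$ gets $\varphi(u)$ if $u\notin X$, and $\varphi(v)$ otherwise. All other new vertices get $0$. Let $z$ be the tension of $\varphi$. Then
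\begin{equation}\label{eq:half}
z(e)\ge0\quad\text{for every half-arc $e$ whose owner is not in $X$.}
\end{equation}
Let $\Gamma^\circ$ be obtained from $\Gamma$ by deleting the hubs and the vertices of $X$. A \emph{zone} is a connected component of the spanning subgraph of $\Gamma^\circ$ formed by the edges with $z=0$.

\begin{claim}\label{claim:zone}
We may assume that every zone contains a neighbor of a hub.
\end{claim}
\begin{proof}[Proof of the claim]
The triangles around any vertex connect all its neighbors, and $X\cap V(\Gamma)$ is independent. Hence $\Gamma-X$ is connected. Consider a zone with no neighbor of a hub. It contains no $\omega_j$, and it has a neighbor in $\Gamma^\circ$ outside itself. Among the labels of all such neighbors, choose one closest to the label of the zone, and give that label to the whole zone.

No edge of $\Gamma^\circ$ with $z\ge0$ becomes negative, so \eqref{eq:half} still holds. The labels stay in $\{0,\dots,n\}$, and those of the hubs and of the vortex vertices do not change. The number of zones decreases, so repeating this step proves the claim.
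\end{proof}

We now define the solution. For each edge $e$ that is not a spoke and has $z(e)\ne0$, use the move $\operatorname{sign}(z(e))\,\chi_e$ with multiplicity $|z(e)|$. For each $j$, use the bag move $(j,\varphi|_{U_j},X\cap U_j)$ once. The tokens telescope and $z$ is a tension, so the sum is the target. By \eqref{eq:half}, only items of $X$ are required. Each edge of $\Gamma$ contributes at most $n$ to the size. It remains to bound the treewidth.

Let $F_0$ be the union of one spanning tree of each zone. Then $z=0$ on $F_0$, and no edge of $F_0$ touches a hub or a vertex of $X$. Let $\Gamma^*$ be the multigraph whose vertices are the faces of $\Gamma$, in which each edge of $E(\Gamma)\setminus F_0$ joins the two faces containing it. Its maximum degree is at most $3$.

\begin{claim}\label{claim:dual}
The multigraph $\Gamma^*$ is connected and has treewidth $O(k^2)$.
\end{claim}
\begin{proof}[Proof of the claim]
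Contract $F_0$ in $\Gamma$. By Claim~\ref{claim:zone} and the independence of $X\cap V(\Gamma)$, every vertex is now within distance $2$ of a hub. A shortest path has at most five vertices within distance $2$ of any one hub, so the diameter is at most $5q$. Add the edges of a breadth-first search tree of the contracted graph to $F_0$. This gives a spanning tree $F$ of $\Gamma$ in which every path has at most $10q$ edges outside $F_0$.

For any nonempty proper set of faces, the edges separating it from the other faces form a nonempty subgraph of $\Gamma$ with all degrees even. Such a subgraph is not contained in $F$. Hence $\Gamma^*$ has a spanning tree $C$ that uses no edge of $F$. By Euler's formula, exactly $g$ edges of $\Gamma$ belong to neither $F$ nor $C$.

Removing one edge from $C$ splits the faces into two sets. The edges separating them form an even subgraph with at most $g+1$ edges outside $F$. This subgraph is the sum modulo $2$ of the fundamental cycles of those edges with respect to $F$. So at most $(g+1)(10q+1)$ edges of $\Gamma^*$ join the two sets.

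We use $C$ as the tree of a tree decomposition of $\Gamma^*$. The bag at a face $f$ contains $f$, and both ends of every edge of $\Gamma^*$ whose path in $C$ visits $f$. A face occurs in the bags along a union of paths that start at it, so this is a tree decomposition. Each path visiting $f$ uses one of the at most three edges of $C$ at $f$. Hence each bag has size at most $1+6(g+1)(10q+1)$.
\end{proof}

Finally, we assign to each vertex $x$ of the support graph a set $\Phi(x)$ of faces that is connected in $\Gamma^*$. Going around a hub, we meet its spokes in order, and consecutive faces are adjacent in $\Gamma^*$. Let $f_j$ be the face just after the spoke $e_j$. For indices $j\le j'$ of the same vortex, let $\Phi[j,j']$ be the set of faces from $f_j$ to $f_{j'}$ around the hub.
\begin{itemize}
\item If $x$ is the boundary of a face $f$, then $\Phi(x)$ consists of $f$ and its neighbors in $\Gamma^*$.
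\item If $x$ is the used token of index $j$, where $j$ and $j+1$ belong to the same vortex, then $\Phi(x)=\Phi[j,j+1]$.
\item If $x$ is one of the other $q+1$ tokens or one of the at most $g+q-1$ other tests, then $\Phi(x)$ is the set of all faces.
\item If $x\in X$, then $\Phi(x)$ is the union of up to two parts. If $x\in V(G_0)$, it includes the faces incident with $x$. If $x$ lies in exactly the bags $U_j,\dots,U_{j'}$, it includes $\Phi[j,j']$. Each part is connected in $\Gamma^*$. If both are present, then $x=\omega_i$ for some $i\in[j,j']$, and both contain $f_i$.
\end{itemize}

The sets assigned to the scope of a used move have a face in common. For an edge move on $e$, we have $z(e)\ne0$ and so $e\notin F_0$; either face containing $e$ will do. For the bag move of index $j$, the face $f_j$ will do.

Moreover, each face lies in only $O(k)$ of the sets. It lies in at most four sets of the first kind, two of the second, and $g+2q$ of the third. It is incident with at most one vertex of $G_0$ and at most one hub. If it lies in $\Phi[j,j']$, then the last spoke $e_i$ before it has $i\in[j,j']$, and the corresponding item belongs to $U_i$. So it lies in at most $k+1$ sets of the fourth kind.

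In the tree decomposition of Claim~\ref{claim:dual}, replace each face $f$ by all $x$ with $f\in\Phi(x)$. The result is a tree decomposition of the support graph of width $O(k^3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vortex}]
Apply Lemma~\ref{lem:sparse} to the system with $K=O(k^3)$ and $L=n\,|E(\Gamma)|$. By Lemma~\ref{lem:complete}, the solution found costs no more than a minimum-weight blocking set. By Lemma~\ref{lem:sound}, its required items form a blocking set.
\end{proof}

\end{document}
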